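# Rényi Common Information, Exact Synthesis, and Nonnegative α-Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two terminals that share a random index wish to generate $n$ independent copies of a finite source. This paper treats two Rényi versions of this problem, both posed by Yu and Tan. In the first, the output must approach the source in Rényi divergence. We complete the determination of the minimum rate for every finite source and every order in $[-\infty,\infty]$. For orders outside $[0,1]$ we also find the optimal divergence at each rate. The result for negative orders confirms a conjecture of Yu. In the second version, the output must be exact and the index is measured by its Rényi entropy of order $\alpha$. The optimal rate is the growth exponent of the nonnegative $\alpha$-rank, and single-letter formulas for it were known only at $\alpha=1$ and $\alpha=\infty$. We give one for every $\alpha>1$. For sources of full support, the same formula holds on an interval of orders below $1$. Both solutions are applied to binary sources. Our codes are built from Yu's strong packing-covering lemma, applied to combinatorial rectangles.

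## I. Introduction

### A. Rényi Common Information

*Distributed source synthesis* asks how much shared randomness two terminals need in order to produce correlated outputs. Let $\pi=\pi_{XY}$ be a distribution on a finite set $\mathcal Z=\mathcal X\times\mathcal Y$. An $(n,R)$ *code* consists of an index $M$, uniform on at most $e^{nR}$ values, and two channels. Its output distribution is
$$P_{X^nY^n}(x^n,y^n)=\mathbb E\big[P_{X^n|M}(x^n|M)\,P_{Y^n|M}(y^n|M)\big].$$
The output is compared with $\pi^{\otimes n}$ through the Rényi divergence
$$D_q(P\|Q):=\frac1{q-1}\log\sum_zP(z)^qQ(z)^{1-q},$$
extended as usual to $q\in\{0,1,\pm\infty\}$. The *Rényi common information* $T_q(\pi)$ is the infimum of the rates at which $D_q(P_{X^nY^n}\|\pi^{\otimes n})\to0$ is possible. The normalized version $\widetilde T_q(\pi)\le T_q(\pi)$ asks only that $\frac1nD_q\to0$.

Wyner [1] found the answer at $q=1$:
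$$C_{\rm W}(\pi)=\min_{X-W-Y}I(XY;W).$$
Yu and Tan [2], [3] introduced the other nonnegative orders and showed that the answer is still $C_{\rm W}$ for $0<q<1$. For $q>1$ they obtained bounds [3], [4], and they listed the exact value as an open problem [5, Sec. 11.1].

Yu [6] solved the orders $q>1$ for doubly symmetric binary sources (DSBSes). He also proved an upper bound for negative orders and conjectured that it is tight. The only lower bound given there was $C_{\rm W}$. More recently, Yu [7] determined $T_\infty$ for all finite sources by coupling $X^n$ and $Y^n$ in opposite orders. That work does not treat finite or negative orders.

### B. Exact Synthesis and Nonnegative α-Rank

Kumar, Li, and El Gamal [8] required the output to equal $\pi^{\otimes n}$ and allowed the index to be nonuniform. Yu and Tan [4] generalized their problem by defining
$$G_\alpha(\pi):=\min_{X-W-Y}H_\alpha(W),\qquad E_\alpha(\pi):=\lim_{n\to\infty}\frac1nG_\alpha(\pi^{\otimes n}),$$
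where $(X,Y)\sim\pi$ and $H_\alpha(W)=\frac1{1-\alpha}\log\sum_wP_W(w)^\alpha$. The limit $E_\alpha$ is the *exact Rényi common information*, and $e^{G_\alpha}$ is the *nonnegative $\alpha$-rank* [5].

At $\alpha=0$ one recovers the nonnegative rank, whose asymptotics are studied in [9]. The value of $E_\infty$ is given in [5, Cor. 7.3.1]. The value $E_1=T_\infty$ was found in [4] for the DSBS, in [10] for Gaussian sources, and in [7] for all finite sources. The remaining orders are posed as an open problem in [5, Sec. 11.1.2], even for the DSBS.

### C. From Resolvability to Rectangles

Our starting point is Yu's solution of the Rényi resolvability problem [11]. Its key step is a strong packing-covering lemma. A single random codebook controls, for all output sequences at once, the number of codewords that cover each sequence. This number is close to its mean when the mean is large, and is subexponential otherwise.

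Pointwise control of this kind is what exact synthesis needs, since a weighted sum of rectangles must stay below $\pi^{\otimes n}$ in every entry. We use the lemma to fit in as many rectangles as possible, each with nearly the largest weight it could have on its own.

### D. Main Contributions

1. We prove that the upper bounds of [3], [6] on $T_q$ are tight for all finite sources and all $q\in[-\infty,0)\cup(1,\infty]$, and that $\widetilde T_q=T_q$. This closes the Rényi common information problem on finite alphabets. We deduce Yu's conjecture [6, Conj. 1], in a stronger form.
2. We find a single-letter quantity $\Theta_\alpha(\pi)$ such that
$$n\Theta_\alpha(\pi)\le G_\alpha(\pi^{\otimes n})\le n\Theta_\alpha(\pi)+O(\log n)$$
for every finite source and every $\alpha\in(1,\infty)$.
3. For every source of full support, we prove the same estimate on an interval $[\alpha_0,1)$. The converse extends the coupling of [7] to dependent pairs. The code combines packing-covering with a stopping rule. The formula can fail for small $\alpha$, and we do not determine $E_\alpha$ below $\alpha_0$.

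### E. Structure of the Paper

Sections II and III state the results on approximate and exact synthesis, and Section IV concludes. All proofs are in the appendices, beginning with the shared tools in Appendix A.

### F. Notation

Logarithms are natural and auxiliary alphabets are finite. We write $\bar a=1-a$ and $q'=q/(q-1)$, with $\infty'=1$. Binary entropy and divergence are written $H(a)$ and $D_q(a\|b)$. Type classes $\mathcal T$ and their standard estimates follow [12].

A distribution $P=P_WP_{X|W}P_{Y|W}$ is *admissible* if $P_{XY}\ll\pi$. For such $P$, let
$$\Pi(P):=\{Q_{WXY}:\ Q_{WX}=P_{WX},\ Q_{WY}=P_{WY}\}.$$

Functions on $\mathcal X\times\mathcal Y$ are viewed as matrices. Their products, powers and inequalities are entrywise. We write $\langle L,A\rangle=\sum_zL(z)A(z)$, $\|A\|_p=(\sum_zA(z)^p)^{1/p}$ and $\|A\|=\|A\|_1$. The set of nonnegative matrices of rank at most one is $\mathcal R$, and $\mathcal R(\pi):=\{B\in\mathcal R:B\le\pi\}$. Finally, $\pi_{\min}=\min_z\pi(z)$.

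## II. Rényi Common Information

For $q<0$, $D_q(P\|Q)$ is a fixed negative multiple of $D_{1-q}(Q\|P)$. It therefore suffices to study both directions of the divergence at orders above $1$.

### A. Asymptotics

The following theorem is proved in Appendix B. Its infima range over $(n,R)$ codes.

**Theorem 1 (Optimal Divergence).** *Let $q\in(1,\infty]$ and $R>0$.*

*1) We have*
$$\lim_{n\to\infty}\frac1n\inf D_q(P_{X^nY^n}\|\pi^{\otimes n})=\min_{P}\max_{Q\in\Pi(P)}\Big\{D(Q_{XY}\|\pi)-q'I_Q(X;Y|W)+[I_Q(XY;W)-R]^+\Big\},\tag{1}$$
*where $P$ is admissible and one may take $|\mathcal W|\le|\mathcal Z|+2$.*

*2) We have*
$$\lim_{n\to\infty}\frac1n\inf D_q(\pi^{\otimes n}\|P_{X^nY^n})=\max_{Q_{XY}\ll\pi}\ \min_{Q_{W|XY}:\,I_Q(XY;W)\le R}\Big\{I_Q(X;Y|W)-q'D(Q_{XY}\|\pi)\Big\}.\tag{2}$$

*In both statements, the right side is a lower bound at every $n$, even when $M$ is not uniform.*

*Remark 1.* The upper bound in (2) is due to Yu [6]. In (1) with $q=\infty$, the number $e^{-D_\infty}$ is the largest weight that the code can have in a mixture equal to $\pi^{\otimes n}$. Thus (1) includes a strong converse exponent for exact synthesis.

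### B. Common Information Rates

For $q\in(1,\infty]$, the upper bound of Yu and Tan can be written as
$$\Gamma_q(\pi):=\min_{P:\,P_{XY}=\pi}\ \max_{Q\in\Pi(P)}\big\{D(Q_{XY}\|\pi)+I_Q(XY;W)-q'I_Q(X;Y|W)\big\}.$$
For $q\in[-\infty,0)$, Yu's upper bound is
$$\Gamma_q(\pi):=\sup_{Q_{XY}\ll\pi}C\big(Q_{XY},(1-1/q)D(Q_{XY}\|\pi)\big).$$
Here $C(Q_{XY},t):=\min\{I_Q(XY;W):I_Q(X;Y|W)\le t\}$ is the relaxed Wyner common information [13]. The next theorem is proved in Appendix C.

**Theorem 2 (Rényi Common Information).** *For every finite source and every $q\in[-\infty,0)\cup(1,\infty]$,*
$$\widetilde T_q(\pi)=T_q(\pi)=\Gamma_q(\pi).$$

Table I shows which orders are new.

**Table I.** Rényi common information of general finite sources.

| Order | Value | Reference |
|---|---|---|
| $q=0$ | $0$ | [2] |
| $0<q\le1$ | $C_{\rm W}$ | [1]–[3] |
| $q=\infty$, unnormalized | $\Gamma_\infty$ | [4], [7] |
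| $1<q<\infty$, and $q=\infty$ normalized | $\Gamma_q$ | Theorem 2 |
| $-\infty\le q<0$ | $\Gamma_q$ | Theorem 2 |

### C. Binary Example

Let $\pi=\mathrm{DSBS}(\epsilon)$ with $0<\epsilon<1/2$, so that $X$ and $Y$ are uniform bits that differ with probability $\epsilon$. Define $a\in(0,1/2)$ by $2a\bar a=\epsilon$, and put $\theta=\epsilon/\bar\epsilon$.

Yu [6, Conj. 1] conjectured that $\widetilde T_q>C_{\rm W}$ when $q$ is sufficiently negative and $\epsilon$ is sufficiently small. Appendix D shows that any negative order will do.

**Corollary 1 (Binary Separation).** *Let $q\in[-\infty,0)$. Then $\widetilde T_q(\pi)>C_{\rm W}(\pi)$ whenever*
$$\Big(1-\sqrt{(1-1/q)\,\theta}\Big)\log\frac{\bar a}{a}>(1-2a)\log\frac1\theta.\tag{3}$$
*For each such $q$, (3) holds for all sufficiently small $\epsilon$.*

For $q=-\infty$, the two sides of (3) meet numerically at $\epsilon\approx0.0551$. This is the transition point predicted in [6].

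## III. Exact Rényi Common Information

### A. Asymptotics and Dimension-Free Bounds

For $\alpha\in(0,1)\cup(1,\infty)$, define
$$\Theta_\alpha(\pi):=\min\ \frac1{1-\alpha}\log\sum_wP_W(w)\exp\Big((1-\alpha)\,D_{1/\alpha}\big(P_{X|W=w}P_{Y|W=w}\,\big\|\,B_w\big)\Big).\tag{4}$$
The minimum is over all $P_WP_{X|W}P_{Y|W}$ with $P_{XY}=\pi$ and all matrices $B_w\in\mathcal R(\pi)$. The divergence is given by its usual formula, although $B_w$ is not normalized. In the code, $P$ is the ensemble from which rectangles are drawn, and the matrices $B_w$ set their weights.

The following theorem is proved in Appendix G.

**Theorem 3 (Exact Rényi Common Information).** *The estimate*
$$n\Theta_\alpha(\pi)\le G_\alpha(\pi^{\otimes n})\le n\Theta_\alpha(\pi)+O(\log n),\tag{5}$$
*and hence the identity $E_\alpha(\pi)=\Theta_\alpha(\pi)$, holds in each of the following cases.*

*1) The source $\pi$ is arbitrary and $\alpha\in(1,\infty)$.*

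*2) The source $\pi$ has full support and $\alpha\in[\alpha_0,1)$, where $\alpha_0<1$ depends only on $\pi$.*

*In both cases, $|\mathcal W|\le|\mathcal Z|$ suffices in (4).*

*Remark 2.* At $\alpha=1$, (4) reads $\min\sum_wP_W(w)D(P_{XY|W=w}\|B_w)$. By Kantorovich duality this equals $\Gamma_\infty(\pi)$, the value of $E_1$ found in [7].

The lower bound in (5) comes from a dual description. For $A\in\mathcal R$ and $B\in\mathcal R(\pi)$, put
$$c_\alpha(A,B):=\Big(\sum_{z:A(z)>0}A(z)^{1/\alpha}B(z)^{1-1/\alpha}\Big)^\alpha .$$
Let $c_\alpha(A)$ be the maximum of this over $B$ if $\alpha>1$, and the minimum if $\alpha<1$. Set $\Lambda_\alpha:=e^{(1-\alpha)\Theta_\alpha(\pi)}$. Then $\Lambda_\alpha$ is the maximum (for $\alpha>1$) or minimum (for $\alpha<1$) of $\sum_wc_\alpha(A_w)$ over decompositions $\pi=\sum_wA_w$ with $A_w\in\mathcal R$.

The next two results are proved in Appendices E and F. In both, $L$ denotes a matrix with strictly positive entries.

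**Proposition 1 (Dual Formulas).** *For $\alpha>1$,*
$$\Lambda_\alpha=\inf\{\langle L,\pi\rangle:\ \langle L,A\rangle\ge c_\alpha(A)\ \ \forall A\in\mathcal R\}.$$
*If $\pi$ has full support and $\alpha<1$ is close enough to $1$, then*
$$\Lambda_\alpha=\max\{\langle L,\pi\rangle:\ \langle L,A\rangle\le c_\alpha(A)\ \ \forall A\in\mathcal R\},$$
*and there is a maximizer whose entries are $1+O(1-\alpha)$.*

**Theorem 4 (Dimension-Free Inequalities).**

*1) Let $\alpha>1$, and suppose that $\langle L,A\rangle\ge c_\alpha(A)$ for all $A\in\mathcal R$. Then*
$$\langle L^{\otimes n},A\rangle\ge\|A\|^\alpha\qquad\text{for all }n\text{ and all }A\in\mathcal R(\pi^{\otimes n}).$$

*2) If $\pi$ has full support and $\frac12\le\alpha<1$, the same implication holds with both inequalities reversed.*

### B. Binary Example

We keep the notation of Section II-C. The following corollary is proved in Appendix H.

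**Corollary 2 (Binary Exact Rényi Common Information).** *For $\pi=\mathrm{DSBS}(\epsilon)$ and $\alpha\in[\frac12,\infty)\setminus\{1\}$,*
$$E_\alpha(\pi)\ \ge\ \Theta_\alpha(\pi)=\log(2\bar\epsilon)+2D_{1/\alpha}(a\|\epsilon).\tag{6}$$
*Equality holds for all $\alpha\ge\alpha_0$, where $\alpha_0<1$ depends only on $\epsilon$.*

As $\alpha\to1$ and $\alpha\to\infty$, (6) tends to the known values of $E_1$ and $E_\infty$.

*Remark 3.* Theorem 3 does not extend to all $\alpha>0$. The feasible point used in Appendix H gives $\Theta_\alpha\le\log(2\bar a^2/\bar\epsilon)<\log2$ for every $\alpha$.

Now remove the $2^{n-1}$ heaviest terms from any rank-one decomposition of $\pi^{\otimes n}$. The remainder has spectral norm, and hence mass, at least $(\frac12-\epsilon)^n$, the least singular value of $\pi^{\otimes n}$. Each of its terms has mass at most $2^{1-n}$. For $\alpha<1$ this gives
$$E_\alpha\ge\log2+\frac{\alpha}{1-\alpha}\log\Big(\frac12-\epsilon\Big),$$
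which exceeds $\Theta_\alpha$ for small $\alpha$.

## IV. Conclusion and Future Work

The Rényi common information of a finite source is now known at every order. The exact Rényi common information is known at every order $\alpha\ge1$ and, under full support, on an interval below $1$.

Smaller values of $\alpha$ remain open, including the asymptotic nonnegative rank. By Remark 3, a formula there must account for linear-algebraic obstructions that (4) misses. A first step would be to find the least order at which (6) is an equality.

## Appendix A: Useful Lemmas

### A. Strong Packing-Covering Lemma for Weighted Codes

This is the lemma of [11, App. A], stated so that codewords may have different weights and distributions. The argument is the same.

**Lemma 1.** *Let $F_1,\dots,F_N$ be independent random functions on $\mathcal Z^n$ with $0\le F_m\le s$, where $s$ is a deterministic function. Put $F=\sum_mF_m$, $\bar F=\mathbb EF$ and $\ell=2\log(4|\mathcal Z|^n)$. Then some realization satisfies*
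$$|F-\bar F|\le\eta\bar F+\ell s/\eta\qquad\text{on }\mathcal Z^n,\text{ for all }\eta\in(0,1].$$

*Proof.* At each point, $\operatorname{Var}F\le s\bar F$. Bernstein's inequality gives $|F-\bar F|\le\sqrt{\ell s\bar F}+\ell s/3$ there, except with probability at most $2e^{-\ell/2}=\frac12|\mathcal Z|^{-n}$. Take a union bound, and use $\sqrt{\ell s\bar F}\le\eta\bar F+\ell s/(4\eta)$. ∎

### B. Rectangles

A *shape* of length $n$ is a pair $t=(T_{WX},T_{WY})$ of $n$-types with a common marginal $T_W$. We identify it with $T_WT_{X|W}T_{Y|W}$. There are polynomially many shapes.

For $w^n$ of type $T_W$, let $U_{t,w^n}$ be the uniform distribution on the rectangle $\mathcal T_{T_{X|W}}(w^n)\times\mathcal T_{T_{Y|W}}(w^n)$. A *random rectangle of shape $t$* is $U_{t,w^n}$ with $w^n$ uniform on $\mathcal T_{T_W}$. Its mean is denoted by $\bar U_t$.

Suppose that $P=P_WP_{X|W}P_{Y|W}$ has $P_{XY}=\pi$. Let $\lambda_t$ be the $P^{\otimes n}$-probability that $(W^n,X^n,Y^n)$ has shape $t$. Since $P^{\otimes n}$ is constant on the triples of each shape,
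$$\pi^{\otimes n}=\sum_t\lambda_t\bar U_t.\tag{7}$$
Shapes with $\lambda_t=0$ are ignored.

### C. Opposite-Order Coupling for Dependent Pairs

Put $V_i=(X^{i-1},Y_{i+1}^n)$. When $X^n$ and $Y^n$ are independent, the coupling below is that of [7, Lem. 1]. We need it for arbitrary joint laws, together with its entropy.

**Lemma 2.** *Let $S$ be a distribution on $\mathcal X^n\times\mathcal Y^n$. For each $i$ and $v$, let $\kappa_{i,v}$ be a coupling of $S_{X_i|V_i=v}$ and $S_{Y_i|V_i=v}$. Then there is a coupling $K$ of $S_{X^n}$ and $S_{Y^n}$ such that*
$$K_{V_i}=S_{V_i},\qquad K_{X_iY_i|V_i=v}=\kappa_{i,v}\qquad\text{for all }i,v.$$
*Moreover, there is $\sigma\ge0$, equal to $0$ if $S=S_{X^n}S_{Y^n}$, for which*
$$H_S(X^n)=\sum_iH_S(X_i|V_i)+\sigma,\qquad H_S(Y^n)=\sum_iH_S(Y_i|V_i)+\sigma,\tag{8}$$
$$H_S(X^nY^n)\le\sum_iH_S(X_iY_i|V_i)+\sigma,\qquad H_K(X^nY^n)=\sum_iH_K(X_iY_i|V_i)+\sigma.\tag{9}$$

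*Proof.* Draw $Y^n\sim S_{Y^n}$. For $i=1,\dots,n$, draw $X_i$ from the conditional law $\kappa_{i,V_i}(\cdot|Y_i)$.

Suppose that $(V_i,Y_i)$ has the same law as under $S$, which is true for $i=1$. Then $(V_i,X_i,Y_i)$ has the asserted law. Hence $(V_i,X_i)$ has the same law as under $S$. This tuple is $(V_{i+1},Y_{i+1})$ for $i<n$ and $X^n$ for $i=n$, so the first claim follows by induction.

By the Csiszár sum identity [12], we may set
$$\sigma:=\sum_iI_S(X_i;Y_{i+1}^n|X^{i-1})=\sum_iI_S(Y_i;X^{i-1}|Y_{i+1}^n).$$
The chain rule then gives (8). Finally,
$$H(X^nY^n)\le H(Y^n)+\sum_iH(X_i|V_iY_i)$$
holds under any law, and with equality under $K$. Together with (8), this gives (9). ∎

## Appendix B: Proof of Theorem 1

Jensen's inequality gives, for $q\in(1,\infty]$ and $K\ll P$,
$$D_q(P\|Q)\ge D(K\|Q)-q'D(K\|P).\tag{10}$$
For admissible $P$, define
$$f_q(P):=\max_{Q\in\Pi(P)}\{D(Q_{XY}\|\pi)-q'I_Q(X;Y|W)\},$$
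$$g_q(P):=\max_{Q\in\Pi(P)}\{D(Q_{XY}\|\pi)+I_Q(XY;W)-q'I_Q(X;Y|W)\}.$$
The inner maximum in (1) equals $\max\{f_q(P),g_q(P)-R\}$. For a fixed $\mathcal W$, the admissible set is compact, and the transportation polytope $\Pi(P)$ varies continuously with $P$. Hence $f_q$ and $g_q$ are continuous.

### A. Lower Bound in Statement 1

We may assume that $P_{X^nY^n}\ll\pi^{\otimes n}$. Let $J$ be an independent uniform element of $\{1,\dots,n\}$, and put $W=(M,J,V_J)$. The law $P$ of $(W,X_J,Y_J)$ is admissible.

Fix $Q\in\Pi(P)$. For each $m$, apply Lemma 2 to $P_{X^n|M=m}P_{Y^n|M=m}$ with $\kappa_{i,v}=Q_{XY|W=(m,i,v)}$. This gives a law $K_{MX^nY^n}$ with $K_M=P_M$ under which $(X_J,Y_J)\sim Q_{XY}$. By (8) and (9),
$$H_K(X^nY^n|M)=nH_Q(XY|W),\qquad I_K(X^n;Y^n|M)=nI_Q(X;Y|W).$$
Data processing yields $D(K_{X^nY^n}\|P_{X^nY^n})\le nI_Q(X;Y|W)$. We also have $H_K(X^nY^n)\le n\min\{H_Q(XY),R+H_Q(XY|W)\}$, so
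$$D(K_{X^nY^n}\|\pi^{\otimes n})\ge nD(Q_{XY}\|\pi)+n[I_Q(XY;W)-R]^+.$$
Insert both estimates in (10) and maximize over $Q$.

### B. Cardinality Bound

Let $q<\infty$. On $\Pi(P)$, the objective defining $f_q$ equals, up to a constant,
$$H_Q(W|XY)+(q'-1)H_Q(XY|W)-\mathbb E_Q\log\pi .$$
This is concave. Since $q'>1$ and entropy has infinite slope at zero, a maximizer $Q^*$ has the same support as $P$. Optimality is therefore equivalent to the following condition: for each $w$,
$$\log(Q^*_{XY}/\pi)-q'\log Q^*_{XY|W=w}$$
is a function of $x$ plus a function of $y$ on the support of $P_{XY|W=w}$.

Keep all laws conditioned on $W$ fixed. Then $Q^*_{XY}$, $I_{Q^*}(X;Y|W)$ and $g_q(P)$ are linear in $P_W$. By Carathéodory's theorem, they are preserved by some $P_W$ with at most $|\mathcal Z|+2$ atoms. The optimality condition persists, so $f_q$ is preserved too.

The case $q=\infty$ follows because the objective in (1) changes by at most $(q'-1)\log|\mathcal Z|$ between orders $q$ and $\infty$. In all cases the minimum is attained by compactness.

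### C. Upper Bound in Statement 1

Write $\mathsf N(F):=\|F/\pi^{\otimes n}\|_{L^q(\pi^{\otimes n})}$. For a distribution $F\ll\pi^{\otimes n}$, we have $D_q(F\|\pi^{\otimes n})=q'\log\mathsf N(F)$.

Let $t$ be an admissible shape. The pairs having joint type $Q\in\Pi(t)$ with $w^n$ form a set on which $U_{t,w^n}$ and $\pi^{\otimes n}$ are constant. Up to polynomial factors, its measures under them are $e^{-nI_Q(X;Y|W)}$ and $e^{-n(D(Q_{XY}\|\pi)+I_Q(XY;W))}$. Also, $\bar U_t$ is constant on each type class of $\mathcal Z^n$ and gives it the same mass as $U_{t,w^n}$ does. Hence
$$q'\log\mathsf N(\bar U_t)\le nf_q(t)+O(\log n),\qquad q'\log\mathsf N(U_{t,w^n})\le ng_q(t)+O(\log n).\tag{11}$$

Let $F_t$ be the average of $N$ independent random rectangles of shape $t$. Apply Lemma 1, with $s$ equal to the common height of the summands. Since $F_t$ vanishes outside the chosen rectangles, some realization satisfies
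$$F_t\le(1+\eta)\bar U_t+\frac{\ell}{\eta N}\max_mU_{t,w^n(m)}.\tag{12}$$
The maximum has $\mathsf N$-norm at most $N^{1/q}\mathsf N(U_{t,w^n})$. Taking $\eta=1$ gives
$$\mathsf N(F_t)\le2\mathsf N(\bar U_t)+\ell N^{-1/q'}\mathsf N(U_{t,w^n}).$$
Choose $N=\lfloor e^{nR}\rfloor$, and let $t$ tend to a minimizer in (1) through admissible shapes. The claim follows from (11).

### D. Statement 2

Fix a code and $Q_{XY}\ll\pi$. We may assume that $\pi^{\otimes n}\ll P_{X^nY^n}$. Put $K=Q_{XY}^{\otimes n}P_{M|X^nY^n}$ and $W=(M,J,X^{J-1},Y^{J-1})$. As in the chain rule for relaxed common information [13],
$$nR\ge I_K(X^nY^n;M)=nI_K(X_JY_J;W),$$
$$D(Q_{XY}^{\otimes n}\|P_{X^nY^n})=D(K\|P_{MX^nY^n})\ge I_K(X^n;Y^n|M)\ge nI_K(X_J;Y_J|W).$$
The lower bound follows from (10), with test distribution $Q_{XY}^{\otimes n}$.

For completeness we recall the upper bound from [6]. Fix $\delta\in(0,R)$. For each $n$-type $Q_{XY}$, take a minimizer in (2) at rate $R-\delta$, with $|\mathcal W|\le|\mathcal Z|+2$, and round it to a joint type. Divide the indices equally among the types $Q_{XY}$. Assign to each index a random rectangle of the corresponding shape.

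Every $z^n\in\mathcal T_{Q_{XY}}$ is covered, on average, by at least $e^{n\delta-o(n)}$ of its rectangles. Lemma 1 with $\eta=\frac12$ gives
$$P_{X^nY^n}(z^n)\ge e^{-n(H_Q(XY)+I_Q(X;Y|W))-o(n)}.$$
Summing over types gives the bound (2) at rate $R-\delta$. By time sharing, that bound is convex in the rate, so it is continuous at $R>0$. ∎

## Appendix C: Proof of Theorem 2

*Converse.* Let $R>\widetilde T_q$.

If $q>1$, Theorem 1 gives an admissible $P$ with $f_q(P)\le0$ and $g_q(P)\le R$. The choice $Q=P$ shows that $f_q(P)\ge D(P_{XY}\|\pi)$. Hence $P_{XY}=\pi$ and $R\ge\Gamma_q$.

If $q<0$, then (2) vanishes at order $1-q$, whose conjugate is $1-1/q$. Every $Q_{XY}\ll\pi$ thus has an extension with $I_Q(XY;W)\le R$ and $I_Q(X;Y|W)\le(1-1/q)D(Q_{XY}\|\pi)$. Again $R\ge\Gamma_q$.

*Achievability.* The inequality $T_q\le\Gamma_q$, for all finite sources and all $q\in[-\infty,0)\cup(1,\infty]$, is [6, Thm. 1]. Its proof for $2<q<\infty$ is only indicated there, so we give one for $q>1$.

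Let $P$ attain $\Gamma_q$, and let $\Gamma_q<R'<R$. In (7), keep only the shapes in a small fixed neighborhood of $P$. Their total weight tends to $1$. Mix the codes $F_t$ of (12) with weights proportional to $\lambda_t$, using $N=\lfloor e^{nR'}\rfloor$ and $\eta=1/n$. By (7), (11) and the continuity of $g_q$, the mixture has $\mathsf N$-norm $1+o(1)$.

The mixture has $e^{nR'+o(n)}$ components. Round their weights down to multiples of $e^{-nR}$ and renormalize. The result is generated by a uniform index, and each weight grows by a factor of at most $1+o(1)$. Hence $D_q\to0$. ∎

## Appendix D: Proof of Corollary 1

For $0<r<\frac12$, define $b(r)\in(0,\frac12)$ by $4b\bar b=(r/\bar r)^2$. Let $\iota(r,u)$ be the mutual information of the table
$$\begin{pmatrix}\bar r\bar u&r/2\\ r/2&\bar ru\end{pmatrix}.$$
By [6, Prop. 1],
$$C(\mathrm{DSBS}(r),\iota(r,u))=\bar r\,(\log2-H(u))\qquad\text{for }b(r)\le u<\tfrac12 .\tag{13}$$
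At $u=b(r)$ we have $\iota=0$, and (13) is Wyner's common information.

Put $\gamma=1-1/q$, $m_0=\log(\bar a/a)$, $b=b(\epsilon)=a^2/\bar\epsilon$ and $\omega=1-2b$. Direct calculation gives
$$\bar\epsilon\omega=1-2a,\qquad\omega=\frac{1-\theta}{1-2a},\qquad b'(\epsilon)=\frac{\theta}{2\bar\epsilon^2\omega},\qquad H'(b)=2m_0,\qquad\log2-H(b)=\log\theta+\omega m_0.$$

Take $r=\epsilon-\delta$ and $u=b(r)+c\delta$, where $c>0$ and $\delta\downarrow0$. The table has determinant $\bar\epsilon^2\omega c\delta+O(\delta^2)$, and its marginals tend to $(\bar a,a)$. Therefore
$$\iota(r,u)\sim\frac{2\bar\epsilon^4\omega^2c^2}{\epsilon^2}\,\delta^2,\qquad D(r\|\epsilon)\sim\frac{\delta^2}{2\epsilon\bar\epsilon}.$$
If $c>c_0:=\sqrt{\gamma\theta}/(2\bar\epsilon^2\omega)$, then $\iota(r,u)>\gamma D(r\|\epsilon)$ for small $\delta$. Theorem 2 and (13) then give $\widetilde T_q\ge\bar r(\log2-H(u))$.

This lower bound equals $C_{\rm W}(\pi)$ at $\delta=0$. As $c\downarrow c_0$, its derivative at $\delta=0$ tends to
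$$\log2-H(b)-2\bar\epsilon m_0\big(c_0-b'(\epsilon)\big)=\log\theta+\frac{(1-\sqrt{\gamma\theta})\,m_0}{1-2a},$$
which is positive under (3). Finally, as $\epsilon\downarrow0$, the left side of (3) minus its right side tends to $\log2$. ∎

## Appendix E: Proof of Proposition 1

The function $c_\alpha$ is positively homogeneous on $\mathcal R$. For $\alpha>1$ it is continuous, because $\mathcal R(\pi)$ is compact.

For $\alpha<1$ and $\pi_{\min}>0$, enlarging $B$ can only decrease $c_\alpha(A,B)$. Given a nonzero $B=u\otimes v$, replace $u(x)$ by $\min_y\pi(x,y)/v(y)$, and then replace $v(y)$ by $\min_x\pi(x,y)/u(x)$. The new matrix dominates $B$, lies in $\mathcal R(\pi)$, and satisfies
$$u(x)v(y)\ge\frac{\pi_{\min}^2}{\max u\,\max v}\ge\pi_{\min}^2.\tag{14}$$
We may thus restrict to $B\ge\pi_{\min}^2$, and $c_\alpha$ is again continuous.

Keeping $c_\alpha$ fixed, let $\Lambda(\mu)$ be the optimal value of $\sum_wc_\alpha(A_w)$ over rank-one decompositions of a nonnegative matrix $\mu$. On the simplex, $\Lambda$ is the concave ($\alpha>1$) or convex ($\alpha<1$) envelope of a continuous function on the compact set of product distributions. By Carathéodory's theorem applied on a face, it is attained with at most $|\mathcal Z|$ terms.

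For $\alpha>1$, the envelope is upper semicontinuous, so it is the infimum of its linear majorants. These have nonnegative entries and can be perturbed to have positive ones.

For $\alpha<1$, let $L$ be a subgradient of $\Lambda$ at the interior point $\pi$. By homogeneity, $\langle L,\mu\rangle\le\Lambda(\mu)$, with equality at $\mu=\pi$. Put $k=\pi_{\min}^{\alpha-1}$. Hölder's inequality and the choice $B\equiv\pi_{\min}$ give $\|\mu\|\le\Lambda(\mu)\le k\|\mu\|$. Take $\mu$ to be the unit mass at $z$, and then $\pi$ with its entry at $z$ deleted. This yields
$$1-(k-1)/\pi_{\min}\le L(z)\le k .$$
Hence $L=1+O(1-\alpha)$, and $L>0$ for $\alpha$ near $1$. ∎

## Appendix F: Proof of Theorem 4

For distributions $S,K$ on $\mathcal Z$ with the same marginals, define
$$\Psi(S,K):=H(S)-\alpha\big(H(S_X)+H(S_Y)\big)+\mathbb E_S\log L+(1-\alpha)\mathbb E_K\log\pi .$$
Let $\Psi_n$ be the same functional for $L^{\otimes n}$ and $\pi^{\otimes n}$. We use two facts.

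- If $A$ has rank one, then $\mathbb E_S\log A$ depends only on the marginals of $S$.
- For each product distribution $P\ll\pi$, Kantorovich duality gives a coupling $\kappa_P$ of its marginals and a matrix $B_P\in\mathcal R(\pi)$, with the same support as $P$, such that $\mathbb E_{\kappa_P}\log\pi=\mathbb E_P\log B_P$.

### A. Case of $\alpha>1$

Let $P\ll\pi$ be a product distribution. By Sinkhorn's theorem [14], there is $A'\in\mathcal R$ such that $S_P:=LA'$ has the same marginals as $P$. Then $c_\alpha(A',B_P)\le\langle L,A'\rangle=1$. Jensen's inequality gives
$$0\ge\mathbb E_P\big[\log A'+(\alpha-1)\log B_P-\alpha\log P\big]=-\Psi(S_P,\kappa_P).\tag{15}$$

Now let $A\in\mathcal R(\pi^{\otimes n})$ be nonzero. Under $A/\|A\|$, each conditional law $P$ of $(X_i,Y_i)$ given $V_i$ is a product distribution with $P\ll\pi$. Apply Lemma 2 to $A/\|A\|$ twice, once with the couplings $S_P$ and once with $\kappa_P$. Call the results $S$ and $K$. Here $\sigma=0$, so $\Psi_n(S,K)$ is a sum of averages of terms $\Psi(S_P,\kappa_P)$. By (15) it is nonnegative.

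Since $S$ and $K$ have the marginals of $A/\|A\|$,
$$\mathbb E_S\log A=\alpha\big(\log\|A\|-H_S(X^n)-H_S(Y^n)\big)+(1-\alpha)\mathbb E_K\log A .$$
Using $A\le\pi^{\otimes n}$ and $1-\alpha<0$, we conclude that
$$\log\langle L^{\otimes n},A\rangle\ge H(S)+\mathbb E_S\log(L^{\otimes n}A)\ge\alpha\log\|A\|+\Psi_n(S,K)\ge\alpha\log\|A\| .$$

### B. Case of $\frac12\le\alpha<1$

Let $S'$ be any distribution on $\mathcal Z$, and let $P$ be the product of its marginals. The rank-one matrix $A'=P^\alpha B_P^{1-\alpha}$ satisfies $\langle L,A'\rangle\le c_\alpha(A',B_P)=1$. Hence
$$\Psi(S',\kappa_P)=H(S')+\mathbb E_{S'}\log(LA')\le0.\tag{16}$$

Given a nonzero $A\in\mathcal R(\pi^{\otimes n})$, put $S=L^{\otimes n}A/\langle L^{\otimes n},A\rangle$. Apply Lemma 2 to $S$, choosing for each conditional law $S_{X_iY_i|V_i=v}$ the coupling in (16). By (8), (9) and (16),
$$\Psi_n(S,K)\le(1-2\alpha)\sigma\le0 .$$
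We also have
$$\mathbb E_S\log A\le\log\|A\|-H_S(X^n)-H_S(Y^n),\qquad\mathbb E_S\log A=\mathbb E_K\log A\le\mathbb E_K\log\pi^{\otimes n}.$$
Combining these with weights $\alpha$ and $1-\alpha$ gives
$$\log\langle L^{\otimes n},A\rangle=H(S)+\mathbb E_S\log(L^{\otimes n}A)\le\alpha\log\|A\|+\Psi_n(S,K)\le\alpha\log\|A\| .\qquad∎$$

## Appendix G: Proof of Theorem 3

An exact code is a decomposition of $\pi^{\otimes n}$ into nonnegative rank-one matrices, which we call *atoms*. Its Rényi entropy is $\frac1{1-\alpha}\log\Sigma$, where $\Sigma$ is the sum of the $\alpha$-th powers of their masses. The cardinality bound in (4) was shown in Appendix E.

### A. Lower Bound

Sum the inequality of Theorem 4 over the atoms. This gives $\Sigma\le\langle L,\pi\rangle^n$ for $\alpha>1$, and the reverse inequality for $\frac12\le\alpha<1$. Proposition 1 now gives the lower bound in (5) in both cases.

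### B. Upper Bound for $\alpha>1$

The following setup applies to both cases. Let $P$ and $(B_w)$ attain (4), and put $A_w=P_{WXY}(w,\cdot,\cdot)$ and $B_{w^n}=\bigotimes_iB_{w_i}$. The matrix $B_{w^n}$ is constant on the rectangle of shape $t$ at $w^n$. Its mass $\beta_t$ on that rectangle depends only on $t$, and
$$\beta_tU_{t,w^n}\le B_{w^n}\le\pi^{\otimes n}.\tag{17}$$
Expand the $n$-th power of $\Lambda_\alpha=\sum_wc_\alpha(A_w,B_w)$ and group the terms by shape:
$$\Lambda_\alpha^n=\sum_{T_W}\Big(\sum_{t\text{ with marginal }T_W}\lambda_t^{1/\alpha}\beta_t^{1-1/\alpha}\Big)^\alpha .$$
Consequently,
$$n^{-O(1)}\Lambda_\alpha^n\le\max_t\lambda_t\beta_t^{\alpha-1}\le\Lambda_\alpha^n.\tag{18}$$

Now let $\alpha>1$, and take a maximizing shape $t$. If $\lambda_t<\beta_t$, use the single atom $\beta_tU_{t,w^n}$. It contributes $\beta_t^\alpha\ge\lambda_t\beta_t^{\alpha-1}$ to $\Sigma$.

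Otherwise, draw $N=\lceil\lambda_t/\beta_t\rceil$ random rectangles of shape $t$. Give each the mass $\lambda_t/N$, which lies in $[\beta_t/2,\beta_t]$. By (7), (17) and Lemma 1 with $s=\pi^{\otimes n}$, some realization has sum at most $(2+\ell)\pi^{\otimes n}$. After division by $2+\ell$, these atoms contribute at least $(2+\ell)^{-\alpha}\lambda_t(\beta_t/2)^{\alpha-1}$.

In either case, complete the decomposition with single-entry atoms. By (18), $\Sigma\ge n^{-O(1)}\Lambda_\alpha^n$, as required.

### C. Upper Bound for $\alpha<1$

Product sources are trivial, so assume that $\pi$ has full support and rank at least two. Light atoms are now expensive, and the mass left for single-entry atoms must be exponentially small.

*Step 1: A uniform gap.* Take $L$ from Proposition 1, and take $B_w=u\otimes v$ satisfying (14). Since $\sum_w\langle L,A_w\rangle=\sum_wc_\alpha(A_w,B_w)$, each nonzero $A_w=\varphi\otimes\psi$ attains equality in $\langle L,A\rangle\le c_\alpha(A,B_w)$. Varying $\varphi$ and using the equality case of Hölder's inequality gives
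$$\frac{\varphi(x)}{u(x)}\ \propto\ \Big(\sum_yL(x,y)\psi(y)\Big)^{\alpha/(1-\alpha)} .$$
Because $L=1+O(1-\alpha)$, this ratio varies over $x$ by a factor that stays bounded as $\alpha\uparrow1$. The same holds for $\psi/v$. By (14), $A_w(z)\ge c_1\|A_w\|$ for all $z$, with $c_1>0$ depending only on $\pi$.

The random variable $\xi:=1-B_W(Z)/\pi(Z)$, where $Z=(X,Y)$, takes values in $[0,1]$. It therefore satisfies
$$\mathbb E_P\,\xi\ \ge\ \Delta:=c_1\Big(1-\max_{B\in\mathcal R(\pi)}\|B\|\Big)\in(0,1].$$
The constant $\Delta$ is positive because $\pi\notin\mathcal R$, and it does not depend on $\alpha$.

*Step 2: Constants.* Put
$$h_0=\pi_{\min}/e,\qquad h_1=e^{-H(\pi)-\Delta/2},\qquad h_2=e^{-H(\pi)-\Delta/4},$$
so that $h_0\le h_1<h_2$. Note that $B_W(Z)\le\pi(Z)e^{-\xi}$. Apply Hoeffding's inequality to $\xi$ and to $\log\pi(Z)$. It gives $\rho\in[e^{-\Delta/8},1)$, depending only on $\pi$, such that for all $k$,
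$$P^{\otimes k}\{B_{W^k}(Z^k)>h_1^k\}\le2\rho^k,\qquad\pi^{\otimes k}\{\pi^{\otimes k}(Z^k)\le h_2^k\}\le\rho^k.\tag{19}$$
Choose $\alpha_0\in[\frac12,1)$ so that, for all $\alpha\in[\alpha_0,1)$, Proposition 1 and Step 1 apply and
$$h_0^{\alpha-1}\rho^\alpha\le1.\tag{20}$$
Call a shape of length $k$ *good* if $B_{w^k}\le h_1^k$ on its rectangles. The empty shape is good and has $\lambda_t=\beta_t=1$.

*Step 3: Leaving room at unlikely sequences.* Let $\tau$ be the first $k$ with $\pi^{\otimes k}(z^k)>h_2^k$. By (19), $\Pr\{\tau>k\}\le\rho^k$. Let $\mathcal S_k\subseteq\mathcal Z^k$ be the set of prefixes with $\tau=k$. Consider
$$\sum_{k=1}^n\ \sum_{\zeta\in\mathcal S_k}\ \sum_{t\text{ good, of length }n-k}\pi^{\otimes k}(\zeta)\,\lambda_t\ \delta_\zeta\otimes\bar U_t,\tag{21}$$
where $\delta_\zeta$ is the unit mass at $\zeta$. Let $\bar F$ be the average of the $n$ cyclic shifts of (21). By (7) and (19),
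$$\bar F\le\pi^{\otimes n},\qquad1-\|\bar F\|\le\rho^n+2n\rho^{n-1}.\tag{22}$$

Suppose that $\pi^{\otimes n}(z^n)\le h_2^n$. Then the numbers $\log(h_2/\pi(z_i))$ have a nonnegative sum. By the classical cycle argument, starting just after a minimal partial sum makes all partial sums nonnegative. That shift of $z^n$ has $\tau>n$, so (21) vanishes there. Thus
$$\bar F(z^n)\le\Big(1-\frac1n\Big)\pi^{\otimes n}(z^n)\qquad\text{whenever }\pi^{\otimes n}(z^n)\le h_2^n.\tag{23}$$

*Step 4: Packing-covering.* Put $\Omega=4n^2\ell$. For each shift and each triple $(k,\zeta,t)$ in (21), set
$$\lambda=\frac1n\pi^{\otimes k}(\zeta)\lambda_t,\qquad\beta=h_0^k\beta_t,\qquad N=\lceil\Omega\lambda/\beta\rceil .$$
Draw $N$ independent random rectangles of shape $t$. Prefix each with $\delta_\zeta$, apply the shift, and give it mass $\lambda/N$.

The sum $F$ of all these atoms has mean $\bar F$ and mass exactly $\|\bar F\|$. By (17), every atom is bounded by $s=\min\{\pi^{\otimes n},h_1^n\}/\Omega$. Take the realization given by Lemma 1.

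- Where $\pi^{\otimes n}\le h_2^n$, use $\eta=1/(2n)$. By (23), $F\le\pi^{\otimes n}$.
- Elsewhere, $h_1^n\le e^{-n\Delta/4}\pi^{\otimes n}$. The choice $\eta=e^{-n\Delta/8}$ gives $F\le(1+2\rho^n)\pi^{\otimes n}$.

Divide all atoms by $1+2\rho^n$, and complete the decomposition with single-entry atoms. By (22), the latter have total mass $O(n\rho^n)$.

*Step 5: The cost.* Since $|\mathcal Z|\le1/h_0$, concavity and (20) show that the single-entry atoms contribute at most
$$|\mathcal Z|^{n(1-\alpha)}\,O(n\rho^n)^\alpha=O(n)$$
to $\Sigma$. By (18) and $\Lambda_\alpha\ge1$, each group of $N$ atoms contributes at most
$$N^{1-\alpha}\lambda^\alpha\le\Omega\lambda\beta^{\alpha-1}+\lambda^\alpha\le(\Omega+1)\,\pi^{\otimes k}(\zeta)\,h_0^{k(\alpha-1)}\Lambda_\alpha^n .$$
The sum over $\zeta\in\mathcal S_k$ is at most $(\Omega+1)\rho^{k-1}h_0^{k(\alpha-1)}\Lambda_\alpha^n$. By (20), this is at most $(\Omega+1)\Lambda_\alpha^n/\rho$. There are polynomially many shifts, lengths and shapes. Hence $\Sigma\le n^{O(1)}\Lambda_\alpha^n$, which proves (5). ∎

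## Appendix H: Proof of Corollary 2

Let $A_0=\frac12(\bar a,a)\otimes(\bar a,a)$ and $B_0=\frac1{2\bar\epsilon}(\bar\epsilon,\epsilon)\otimes(\bar\epsilon,\epsilon)$. Obtain $A_1$ and $B_1$ by flipping both bits. Then $A_0+A_1=\pi$ and $B_w\le\pi$, and this point of (4) has the value in (6). It suffices to find a matrix $L$ that satisfies the hypothesis of Theorem 4 and has $\langle L,A_w\rangle=c_\alpha(A_w,B_w)$ for $w=0,1$.

Put $m_0=\log(\bar a/a)$ and $m_1=\log(\bar\epsilon/\epsilon)$, so that $m_0>m_1>0$. Define $p,r>0$ by
$$pm_0=rm_1=m_0/\alpha+(1-1/\alpha)m_1 .$$
Then $1/p=\alpha+(1-\alpha)/r$. Also, $p<1$ if $\alpha>1$, and $1<p<2$ if $\frac12\le\alpha<1$. Below, $\lessgtr$ means $\le$ in the first case and $\ge$ in the second.

Hölder's inequality gives
$$c_\alpha(A,B)\lessgtr\|A\|_p\|B\|_r^{\alpha-1},\tag{24}$$
with equality at $(A_w,B_w)$ because $A_w^p\propto B_w^r$.

Next, $\|B\|_r\le\|B_0\|_r$ for all $B\in\mathcal R(\pi)$. To see this, put $C=(2B/\bar\epsilon)^r$. Its diagonal entries are at most $1$ and its other entries are at most $\theta^r$. Since it has rank one,
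$$C_{00}+C_{11}\le1+C_{00}C_{11}=1+C_{01}C_{10}\le1+\theta^{2r}.$$
So $\|C\|\le(1+\theta^r)^2$, which is the value at $B_0$.

It remains to compare $\|A\|_p$ with a linear form. For $m\ge0$, regard $\chi:=(2\cosh(pm/2))^{2/p}$ as a function of $\cosh m$. Its slope is positive, and
$$\frac{d}{dm}\log\frac{d\chi}{d\cosh m}=\frac1{\sinh(pm)}\Big(p-1-\frac{\sinh((p-1)m)}{\sinh m}\Big).$$
Since $|p-1|<1$, this has the sign of $p-1$. Thus $\chi$ is concave for $p<1$ and convex for $p>1$. Its tangent at $m_0$ is $2k(\cosh m+\nu)$, where $k>0$ and
$$\nu=\frac{\sinh((1-p/2)m_0)}{\sinh(pm_0/2)} .$$
We have $\nu>1$ for $p<1$, and $0<\nu<1$ for $1<p<2$.

Let $L_0=k\begin{pmatrix}1&\nu\\ \nu&1\end{pmatrix}$. By homogeneity, the tangent inequality says that $\|\varphi\|_p^2\lessgtr\varphi^\top L_0\varphi$ for all $\varphi\ge0$, with equality at $(\bar a,a)$ and $(a,\bar a)$. The identity
$$(\varphi^\top L_0\psi)^2-(\varphi^\top L_0\varphi)(\psi^\top L_0\psi)=k^2(\nu^2-1)(\varphi_0\psi_1-\varphi_1\psi_0)^2$$
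then gives $\|A\|_p\lessgtr\langle L_0,A\rangle$ for all $A\in\mathcal R$, with equality at $A_0$ and $A_1$.

By (24), the matrix $L=\|B_0\|_r^{\alpha-1}L_0$ has the required properties. Hence $\Lambda_\alpha=\langle L,\pi\rangle$, and Theorem 4 gives (6). The statement on equality is Theorem 3. ∎
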